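\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dlog}{d\log}
\newcommand{\Zar}{\mathrm{Zar}}
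\newcommand{\et}{\textup{\'et}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Cycle complexes and dualizing complexes via smooth lifts]{Bloch's cycle complex and coherent dualizing complexes via smooth lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be separated and of finite type over $k$. A theorem of Ren identifies Bloch's complex of zero cycles on $X$ modulo $p^n$ with the fibre of $C'-1$ on the residual complex of $W_nX$, where $C'$ is the Cartier operator. We give a short proof, which needs no de Rham--Witt theory, Gersten conjecture or purity theorem. It shows that the Gersten complex of Milnor $K$-theory modulo $p^n$ is, term by term, the kernel of $C'-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

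Let $k$ be a perfect field of characteristic $p>0$, let $X$ be separated and of finite type over $k$, and fix $n\ge1$. The Witt scheme $W_nX$ carries a residual complex $K_{n,X}$, on which the trace of Frobenius acts as the Cartier operator $C'$. This article gives a short proof of Ren's theorem \cite{Ren} that
$$K_{n,X,log}=\Cone\bigl(K_{n,X}\xra{C'-1}K_{n,X}\bigr)[-1]$$
computes Bloch's complex of zero cycles $\Z^c_X$ modulo $p^n$.

We first recall the background. The complex $K_{n,X,log}$ goes back to Kato \cite{Kato}, who proved a duality theorem for it on the flat and relatively perfect site. On the side of cycles, Zhong \cite{Zhong} constructed a quasi-isomorphism $\bar\psi$ from $\Z^c_X/p^n$ to the Kato--Moser complex $\tilde\nu_{n,X}$, which is the Gersten complex of Milnor $K$-theory modulo $p^n$. Ren connected the two sides by a quasi-isomorphism $\tilde\nu_{n,X}\to K_{n,X,log}$. The dualizing properties of these complexes are studied in \cite{Moser,JSS}, and recently by means of Cartier crystals in \cite{Baudin,BR}. We use none of these duality theorems.

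Ren's proof starts from Ekedahl's description of $K_{n,X}$ for smooth $X$ by top de Rham--Witt forms \cite{Ekedahl}. It identifies $C'$ with the de Rham--Witt Cartier operator by a computation in the Langer--Zink basis, and it establishes purity and localization for $K_{n,X,log}$. It concludes by induction on $\dim X$, using the Gersten resolution of Gros--Suwa \cite{GrosSuwa} and Moser's purity theorem \cite{Moser}. The proof below needs none of these steps. It yields Ren's result \cite[Theorems 5.10 and 6.1]{Ren} in the following termwise form.

\begin{theorem*}[Theorems \ref{main} and \ref{main2}]
Let $X$ be a separated scheme of finite type over a perfect field $k$ of characteristic $p>0$. Let $\tau=\et$, or let $\tau=\Zar$ and $k=\bar k$. There is a short exact sequence of complexes of sheaves on $X_\tau$
$$0\to\tilde\nu_{n,X,\tau}\xra{\ \bar\zeta\ }K_{n,X,\tau}\xra{C'-1}K_{n,X,\tau}\to0.$$
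Consequently the chain maps
$$\bar\zeta_{log,\tau}=(\bar\zeta,0)\colon\tilde\nu_{n,X,\tau}\to K_{n,X,log,\tau},
\qquad
\bar\zeta_{log,\tau}\circ\bar\psi_\tau\colon\Z^c_{X,\tau}/p^n\to K_{n,X,log,\tau}$$
are quasi-isomorphisms.
\end{theorem*}

Let us explain why the proof is short. If $L/k$ has transcendence degree $q$, then $K^M_q(L)$ is generated by the symbols of separating transcendence bases. Each of these is an \'etale pullback of the symbol $\{T_1,\dots,T_q\}$ on the torus. So the map $\zeta$ is determined by one element $z_q$ on each torus, and its compatibility with $C'$ and with residues reduces to two identities for $z_q$. These identities follow from the fact that projective space has only constant functions. Exactness is then checked at one point $x$ at a time. Up to nilpotence, the summand of $K_{n,X}$ at $x$ is the module of top forms on a lift of $k(x)$ to $W_nk$. This module is flat over $\Z/p^n$, so we can reduce modulo $p$.

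The external inputs are the formal properties of residual complexes, Milnor's exact sequence and norm maps, the Bloch--Gabber--Kato theorem modulo $p$, and Lang's theorem. As in \cite{Ren}, Zhong's theorem is quoted for the last assertion.

Several ideas are borrowed. Mapping a smooth lift to $W_nX$ by a ghost component and taking the trace is Ekedahl's device \cite[I.2]{Ekedahl}. That nilpotent parts are invisible to $C'-1$ is used by Kato \cite[4.2]{Kato} and by R\"ulling (see \cite[\S1.4]{Ren}), and it underlies the theory of Cartier crystals \cite{BB}. The passage from residues to norms through $\P^1$ is the method of Bass and Tate, and Ren uses an inductive form of it \cite[\S5.1]{Ren}. The operator in Lemma \ref{torus}(1) is Dwork's, and its formula is obtained in \cite[\S1.3]{Ren} from residue symbols. Finding its fixed points by approximation modulo $p$ is familiar from the theory of Coleman power series. The surjectivity of $C'-1$ over $\bar k$ is due to Illusie--Raynaud--Suwa and R\"ulling (see \cite[\S1.3]{Ren}); we derive the version we need from Anderson's contraction argument \cite{Anderson}.

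The article is organized as follows. Part 1 introduces the complexes and constructs the elements $z_q$. Part 2 constructs $\zeta$ in Section \ref{sec:zeta} and proves the theorem in Section \ref{sec:qis}. The appendix contains two lemmas of semilinear algebra.

\part{The complexes}

\section{The residual complex $K_{n,X}$ and the complex $K_{n,X,log,\tau}$}

\subsection{Preliminaries: Traces on residual complexes}
Put $\Lambda=W_nk$, and let $\sigma$ be its Frobenius automorphism. Schemes over $k$ or $\Lambda$ are separated and of finite type. We write $S_{(q)}$ for the set of points of $S$ whose closure has dimension $q$. A $\Lambda$-scheme $\pi\colon S\to\Spec\Lambda$ carries the residual complex $K_S=\pi^\triangle\Lambda$, with differential $\delta$. We need four of its standard properties; see \cite[VI.3--5, VII.2]{RD} and \cite[\S\S3.2--3.4]{Conrad}.

\begin{enumerate}
\item[(D1)] The sheaf $K_S^{-q}$ is a direct sum indexed by $x\in S_{(q)}$. The summand at $x$ is the constant sheaf on $\overline{\{x\}}$ whose value is an injective hull $K_S(x)$ of $k(x)$ over $\cO_{S,x}$.
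\item[(D2)] A proper morphism $f\colon S\to S'$ has a trace $\Tr_f\colon f_*K_S\to K_{S'}$. It is an $\cO_{S'}$-linear chain map, and $\Tr_{gf}=\Tr_g\Tr_f$. For finite $f$ it induces an isomorphism $f_*K_S\simeq\cHom(f_*\cO_S,K_{S'})$. In particular, the trace of a closed immersion is injective, and its image is the subcomplex killed by the ideal.
\item[(D3)] For \'etale $u\colon S'\to S$ one has $u^*K_S=K_{S'}$, compatibly with composition. \'Etale pullbacks commute with traces in cartesian squares.
\item[(D4)] If $S$ is smooth of pure relative dimension $q$, then $K_S$ is a resolution of $\Omega^q_{S/\Lambda}[q]$, compatibly with \'etale pullback. For $S=\P^q_\Lambda$ with affine coordinates $T_1,\dots,T_q$, the trace $H^q(S,\Omega^q)\to\Lambda$ sends the \v Cech class of $\dlog T_1\wedge\dots\wedge\dlog T_q$ for the standard covering to $\pm1$.
\end{enumerate}

We identify $(\Spec\sigma^j)^\triangle\Lambda$ with $\Lambda$ so that the trace of $\Spec\sigma^j$ is $\sigma^{-j}$. Then (D2) and (D3) also apply to proper morphisms lying over a power of $\sigma$. A commutative square with two opposite sides \'etale and the other two finite universal homeomorphisms is cartesian, since an \'etale universal homeomorphism is an isomorphism. Thus (D3) applies to every such square.

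\subsection{Definition of $K_{n,X,log,\tau}$}
For a $k$-scheme $X$ put $K_{n,X}=K_{W_nX}$. The functor $W_n$ preserves closed immersions, proper, finite and \'etale morphisms, and \'etale base change; see \cite[\S1.1]{CR} and the references there. We write $\Tr_f$ and $u^*$ for $\Tr_{W_nf}$ and $(W_nu)^*$. Let $F$ denote the absolute Frobenius, and also the maps it induces on $W_nX$ and $W_n\cO_X$. The \emph{Cartier operator} is
$$C'=\Tr_F\colon K_{n,X}\to K_{n,X}.$$
It satisfies $aC'(\xi)=C'(F(a)\xi)$ and preserves each summand $K_{n,X}(x)$. By (D2) and (D3) it commutes with $\delta$, with traces and with \'etale pullbacks. For $\tau\in\{\Zar,\et\}$, let $K_{n,X,\tau}$ be the complex of sheaves $U\mapsto\Gamma(U,K_{n,U})$ on $X_\tau$, and put
$$K_{n,X,log,\tau}=\Cone\bigl(K_{n,X,\tau}\xra{C'-1}K_{n,X,\tau}\bigr)[-1].$$
Its term of degree $j$ is $K^j_{n,X,\tau}\oplus K^{j-1}_{n,X,\tau}$. These are the definitions of \cite[\S\S1.2, 1.6]{Ren}.

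Let $L$ be a function field over $k$. A \emph{model} of $L$ is an integral $k$-scheme $Y$ with function field $L$. The summand of $K_{n,Y}$ at the generic point does not depend on $Y$, by (D3), and we denote it by $K_n(L)$. A finite extension $L'/L$ comes from a finite morphism of models, so it has a trace $\Tr_{L'/L}\colon K_n(L')\to K_n(L)$. These traces are transitive.

For $x\in X$, the trace of the reduced closed subscheme $\overline{\{x\}}\hookrightarrow X$ gives an injection
$$\iota_x\colon K_n(k(x))\to K_{n,X}(x).$$
Its image consists of the elements killed by $W_n(\fm_x)=\ker(W_n\cO_{X,x}\to W_nk(x))$. If $f\colon Y\to X$ is proper, $y\in Y_{(q)}$ and $x=f(y)$, then factoring $\overline{\{y\}}\to X$ through $\overline{\{x\}}$ gives
\begin{equation}\label{push}
\Tr_f\circ\,\iota_y=
\begin{cases}
\iota_x\circ\Tr_{k(y)/k(x)}&\text{if }x\in X_{(q)},\\
0&\text{otherwise.}
\end{cases}
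\end{equation}

\subsection{The ghost morphism}
Let $\tilde Y$ be a $\Lambda$-scheme with reduction $Y$ modulo $p$. The last ghost component
$$w^*(a_0,\dots,a_{n-1})=\sum_{j=0}^{n-1}p^j\,\tilde a_j^{\,p^{n-1-j}}$$
does not depend on the lifts $\tilde a_j\in\cO_{\tilde Y}$ of the $a_j\in\cO_Y$. It therefore defines a morphism
$$w\colon\tilde Y\to W_nY.$$
This morphism lies over $\sigma^{n-1}$ and restricts to $F^{n-1}$ on $Y$, so it is a finite universal homeomorphism. It is natural in $\tilde Y$; in particular $w\phi=Fw$ for every lift $\phi$ of Frobenius. Hence $\Tr_w$ commutes with traces and with \'etale pullbacks.

\subsection{Two traces on the torus}
Put
$$\tilde\bT_q=\Spec\Lambda[T_1^{\pm1},\dots,T_q^{\pm1}],\qquad
\omega_q=\dlog T_1\wedge\dots\wedge\dlog T_q.$$
For $q\ge1$ put $\tilde\bS_q=\Spec\Lambda[T_1,T_2^{\pm1},\dots,T_q^{\pm1}]$, and let $i\colon\tilde\bT_{q-1}\hookrightarrow\tilde\bS_q$ be the divisor $T_1=0$, with coordinates $T_2,\dots,T_q$. The reductions modulo $p$ are $\bT_q$ and $\bS_q$. On $\tilde\bT_q$, $\tilde\bS_q$ and $\P^q_\Lambda$, let $\phi$ be the lift of Frobenius over $\sigma$ with $\phi^*T_j=T_j^p$. By (D4) we may view $\omega_q$ as an element of the generic summand of the residual complex. For $m\in\Z^q$, a monomial with exponent $m/p$ is understood to be $0$ if $m\notin p\Z^q$.

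\begin{lemma}\label{torus}\leavevmode
\begin{enumerate}
\item For $\lambda\in\Lambda$ and $m\in\Z^q$ one has $\Tr_\phi(\lambda T^m\omega_q)=\sigma^{-1}(\lambda)\,T^{m/p}\omega_q$.
\item For $q\ge1$ there is $\epsilon_q\in(\Z/p^n)^\times$ such that $\delta\omega_q=\epsilon_q\Tr_i(\omega_{q-1})$ on $\tilde\bS_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ be the operator defined by the right hand side. On each standard chart of $\P=\P^q_\Lambda$, the regular top forms are spanned by the $T^m\omega_q$ with $m$ in an open cone. (On the chart with coordinates $T_j$, the cone is given by $m_j>0$ for all $j$.) So $D$ preserves them, and it defines an $\cO_\P$-linear map $\phi_*\Omega^q_\P\to\Omega^q_\P$. By (D2) and (D4), every such map is the composite of $\Tr_\phi$ with an endomorphism of $\Omega^q_\P$. Thus $D(\alpha)=\Tr_\phi(c\alpha)$ for a constant $c\in\Lambda$.

Now let $\Tr\colon H^q(\P,\Omega^q)\to\Lambda$ be the trace. We have $\Tr\circ\Tr_\phi=\sigma^{-1}\circ\Tr$ by (D2). The operator $D$ fixes the \v Cech class of $\omega_q$, which has trace $\pm1$. Hence $\sigma^{-1}(c)=1$, and $c=1$.

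(2) The form $T_1\omega_q$ is regular on $\tilde\bS_q$, so $T_1$ kills $\delta\omega_q$. By (D2), $\delta\omega_q=\Tr_i(\alpha)$ for a unique $\alpha$. Since $\Tr_i$ is injective, $\delta\alpha=0$, which means that $\alpha$ is a regular top form on $\tilde\bT_{q-1}$. The map $\Tr_\phi$ fixes $\omega_q$ and commutes with $\delta$ and $\Tr_i$, so it fixes $\alpha$. By (1), a high power of $\Tr_\phi$ kills all nonconstant monomials of $\alpha$. Therefore $\alpha=\epsilon_q\omega_{q-1}$ with $\epsilon_q\in\Lambda^{\sigma=1}=\Z/p^n$. Finally $p^{n-1}\omega_q$ is not regular on $\tilde\bS_q$, so $p^{n-1}\epsilon_q\ne0$.
\end{proof}

Put $c_q=(\epsilon_1\cdots\epsilon_q)^{-1}$, with $c_0=1$, and define
$$z_q=c_q\Tr_w(\omega_q)\in K_n(k(T_1,\dots,T_q)).$$
Applying $\Tr_w$ to Lemma \ref{torus} gives the two identities on which the construction of $\zeta$ rests.

\begin{corollary}\label{zq}
One has $C'z_q=z_q$, and for $q\ge1$ one has $\delta z_q=\Tr_i(z_{q-1})$ on $\bS_q$. \qed
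\end{corollary}

\section{The complexes $C^M(X)$, $\tilde\nu_{n,X,\tau}$ and $\Z^c_{X,\tau}$}\label{sec:milnor}

This section only recalls known material. The Gersten complex of Milnor $K$-theory has terms
$$C^M(X)^{-q}=\bigoplus_{x\in X_{(q)}}K^M_q(k(x)).$$
It is contravariant for \'etale morphisms. For proper $f$, the pushforward $f_*$ is given by the norm at points whose dimension is preserved, and by zero at the other points \cite{Rost}. Let $a\in K^M_q(k(x))$ with $x\in X_{(q)}$, and let $g\colon Y\to X$ be the normalization of $\overline{\{x\}}$. The differential is
\begin{equation}\label{diff}
\partial a=g_*\sum_{y\in Y_{(q-1)}}\partial_ya,
\end{equation}
where $\partial_y\{\varpi,u_2,\dots,u_q\}=\{\bar u_2,\dots,\bar u_q\}$ for a uniformizer $\varpi$ and units $u_j$ of $\cO_{Y,y}$.

Let $L$ be a function field of transcendence degree $q$ over $k$. For a tuple $f=(f_1,\dots,f_q)$ of units we write $\{f\}=\{f_1,\dots,f_q\}$ and $\dlog f=\dlog f_1\wedge\dots\wedge\dlog f_q$. We call $t\in(L^\times)^q$ a \emph{coordinate system} if the $\dlog t_j$ form a basis of $\Omega^1_L$. Equivalently, $t$ defines an \'etale morphism from some model of $L$ to $\bT_q$. We use two classical facts.

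\begin{enumerate}
\item[(M1)] The norm maps are transitive. For a closed point $P\in\A^1_L$ and $a\in K^M_q(k(P))$, there is $b\in K^M_{q+1}(L(T))$ with $\partial_Pb=a$, with $\partial_\infty b=-\Nm_{k(P)/L}(a)$, and with residue zero at all other closed points of $\P^1_L$. This is Milnor's exact sequence together with the definition of the norm \cite[\S\S7.2--7.3]{GS}.
\item[(M2)] The classical Cartier operator $C$ on $\Omega^q_L$ is given in any coordinate system by $C(b^pt^m\dlog t)=b\,t^{m/p}\dlog t$ for $b\in L$. The map
$$\dlog\colon K^M_q(L)/p\to(\Omega^q_L)^{C=1}$$
is an isomorphism (Bloch--Gabber--Kato, \cite[Theorem 2.1]{BK}).
\end{enumerate}

The Kato--Moser complex $\tilde\nu_{n,X,\tau}$ is the complex of sheaves on $X_\tau$ whose sections over an affine $U$ are
$$\tilde\nu_{n,X,\tau}(U)=C^M(U)/p^n.$$
Its terms are usually written as sums of the sheaves $W_n\Omega^q_{k(x),log}$, by means of \cite[Corollary 2.8]{BK}. Its differential is defined through this identification \cite[\S4]{Ren}, so the description above is all we need.

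Finally, $\Z^c_{X,\tau}$ is Bloch's complex. Its sections over $U$ in degree $-j$ are the $j$-dimensional cycles on $U\times\Delta^j$ meeting all faces properly. Zhong \cite[2.14--2.16]{Zhong} constructed a chain map
$$\bar\psi_\tau\colon\Z^c_{X,\tau}/p^n\to\tilde\nu_{n,X,\tau}$$
and proved that it is a quasi-isomorphism. His proof shows this on sections over every $U$, so it applies to both topologies (cf.\ \cite[\S6.2]{Ren}).

\part{The maps}

\section{Construction of the chain map $\zeta\colon C^M(X)\to\Gamma(X,K_{n,X})$}\label{sec:zeta}

\subsection{The symbol map of a function field}

\begin{lemma}\label{move}
Let $G$ be an abelian group and $E$ a vector space. Let $v\colon G\to E$ be a homomorphism whose image spans $E$. For $r\le\dim E$, the group $G^{\otimes r}$ is generated by the tensors $g_1\otimes\dots\otimes g_r$ for which the $v(g_j)$ are linearly independent.
\end{lemma}

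\begin{proof}
By induction it suffices to treat a tensor for which $v(g_1),\dots,v(g_{r-1})$ are independent and $v(g_r)$ lies in their span. Choose $h\in G$ with $v(h)$ outside this span, and write $g_r=(g_rh)h^{-1}$. Both $v(g_rh)$ and $v(h)$ lie outside the span.
\end{proof}

Let $L$ have transcendence degree $q$. Choose a model $Y$ that is \'etale over $\bT_q$; it lifts to a smooth $\Lambda$-scheme $\tilde Y$. Let $\tilde L$ be the local ring of $\tilde Y$ at its generic point. By (D4) the ghost morphism gives a map $\Tr_w\colon\Omega^q_{\tilde L/\Lambda}\to K_n(L)$.

\begin{proposition}\label{symbol}
There is a unique homomorphism $\zeta_L\colon K^M_q(L)\to K_n(L)$ such that
$$\zeta_L\{t\}=t^*z_q$$
for every coordinate system $t$. Its image is fixed by $C'$. For any $f\in(L^\times)^q$ and any lift $\tilde f\in(\tilde L^\times)^q$,
\begin{equation}\label{formula}
\zeta_L\{f\}=c_q\Tr_w(\dlog\tilde f).
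\end{equation}
\end{proposition}

\begin{proof}
The symbols of coordinate systems generate $K^M_q(L)$, by Lemma \ref{move} for $\dlog\colon L^\times\to\Omega^1_L$. This gives uniqueness, and it gives invariance under $C'$ by Corollary \ref{zq}.

For existence, let $\theta(\tilde f)$ be the right hand side of \eqref{formula}. It is multilinear and alternating. Suppose that $\tilde t$ lifts a coordinate system $t$. After shrinking $Y$, it defines an \'etale morphism $\tilde Y\to\tilde\bT_q$ with $\tilde t^{\,*}\omega_q=\dlog\tilde t$. Since $\Tr_w$ commutes with \'etale pullback,
\begin{equation}\label{indep}
\theta(\tilde t\,)=t^*z_q.
\end{equation}
The right hand side does not depend on the lift.

We claim that $\theta(u,\tilde f_2,\dots,\tilde f_q)=0$ for $u\in1+p\tilde L$. By Lemma \ref{move} for $\tilde L^\times\to\Omega^1_L$, we may assume that $\dlog f_2,\dots,\dlog f_q$ are independent. Choose $\tilde f_1$ so that $(f_1,\dots,f_q)$ is a coordinate system. Then \eqref{indep} gives
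$$\theta(u,\tilde f_2,\dots,\tilde f_q)=\theta(u\tilde f_1,\tilde f_2,\dots,\tilde f_q)-\theta(\tilde f_1,\tilde f_2,\dots,\tilde f_q)=0.$$
So $\theta$ factors through $(L^\times)^{\otimes q}$. It satisfies the Steinberg relation, because $a$ and $1-a$ can be lifted to $\tilde a$ and $1-\tilde a$, and $d\tilde a\wedge d(1-\tilde a)=0$.
\end{proof}

For a $k$-scheme $X$, define a map of graded groups
$$\zeta=\bigoplus_{x\in X}\iota_x\circ\zeta_{k(x)}\colon C^M(X)\to\Gamma(X,K_{n,X}).$$
It commutes with \'etale pullback. Indeed, the maps $\iota_x$ do so by (D3), and a coordinate system remains one in every finite separable extension.

\subsection{Compatibility with residues and norms}

\begin{lemma}\label{residue}
Let $Y$ be a normal model of $L$, of dimension $q$. For $a\in K^M_q(L)$ one has $\delta\zeta(a)=\zeta(\partial a)$ on $Y$.
\end{lemma}

\begin{proof}
We compare the components at a point $y\in Y_{(q-1)}$. The group $K^M_q(L)$ is generated by symbols $\{\varpi,u_2,\dots,u_q\}$, where $\varpi$ runs over all uniformizers and the $u_j$ over all units of $\cO_{Y,y}$. This follows from $\{\varpi,\varpi\}=\{\varpi,-1\}$ and the fact that every unit is a quotient of two uniformizers. By Lemma \ref{move} for $\cO_{Y,y}^\times\to\Omega^1_{k(y)}$, we may also assume that $\bar u=(\bar u_2,\dots,\bar u_q)$ is a coordinate system of $k(y)$.

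Near $y$, the tuple $t=(\varpi,u_2,\dots,u_q)$ then defines a morphism to $\bS_q$ that sends $y$ to the generic point of $\bT_{q-1}$. The induced extension of discrete valuation rings has ramification index one and a finite separable residue extension. So $t$ is \'etale at $y$. By Corollary \ref{zq} and (D3), the component at $y$ of
$$\delta\zeta\{t\}=t^*\delta z_q=t^*\Tr_i(z_{q-1})$$
is $\iota_y(\bar u^*z_{q-1})=\iota_y\zeta_{k(y)}(\partial_y\{t\})$.
\end{proof}

\begin{lemma}\label{norm}
For every finite extension $L'/L$ one has $\Tr_{L'/L}\circ\,\zeta_{L'}=\zeta_L\circ\Nm_{L'/L}$.
\end{lemma}

\begin{proof}
By transitivity we may assume that $L'=k(P)$ for a closed point $P\in\A^1_L$. Given $a\in K^M_q(L')$, choose $b$ as in (M1). Let $Y$ be a normal model of $L$, and let $\pi\colon\P^1_Y\to Y$ be the projection. The element $\Tr_\pi\zeta(b)$ vanishes because $K_{n,Y}^{-q-1}=0$. Since $\Tr_\pi$ is a chain map, Lemma \ref{residue} on $\P^1_Y$ gives
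$$0=\Tr_\pi\delta\zeta(b)=\Tr_\pi\zeta(\partial b)=\Tr_{L'/L}\zeta_{L'}(a)-\zeta_L(\Nm_{L'/L}a).$$
The last equality uses \eqref{push}, by which divisors not dominating $Y$ contribute zero.
\end{proof}

\begin{proposition}\label{chain}
The map $\zeta$ is a chain map, and it commutes with proper pushforward.
\end{proposition}

\begin{proof}
The second assertion follows from \eqref{push} and Lemma \ref{norm}. For the first, take $a$ and $g\colon Y\to X$ as in \eqref{diff}, and let $a'$ be $a$ viewed in $C^M(Y)$. Then $a=g_*a'$, and Lemma \ref{residue} gives
\[\delta\zeta(a)=\Tr_g\delta\zeta(a')=\Tr_g\zeta(\partial a')=\zeta(g_*\partial a')=\zeta(\partial a).\qedhere\]
\end{proof}

The target of $\zeta$ is killed by $p^n$. So $\zeta$ induces a chain map of complexes of sheaves
$$\bar\zeta\colon\tilde\nu_{n,X,\tau}\to K_{n,X,\tau},\qquad(C'-1)\circ\bar\zeta=0,$$
and hence a chain map $\bar\zeta_{log,\tau}=(\bar\zeta,0)\colon\tilde\nu_{n,X,\tau}\to K_{n,X,log,\tau}$.

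\section{The map $\bar\zeta_{log,\tau}$ is a quasi-isomorphism}\label{sec:qis}

\subsection{Exactness at a point}
Put $\bar\Lambda=W_n\bar k$. A $\sigma^{-1}$-linear operator on a $\Lambda$-module $M$ extends $\sigma^{-1}$-linearly to $M\otimes_\Lambda\bar\Lambda$, and we keep its name. Nil-isomorphisms are defined in Appendix \ref{app}.

\begin{proposition}\label{point}
Let $x\in X_{(q)}$ and $L=k(x)$.
\begin{enumerate}
\item The map $\iota_x\zeta_L$ induces an isomorphism $K^M_q(L)/p^n\simeq K_{n,X}(x)^{C'=1}$.
\item The map $C'-1$ is surjective on $K_{n,X}(x)\otimes_\Lambda\bar\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $\iota_x$ is a nil-isomorphism.}
We know that $\iota_x$ is injective and commutes with $C'$. Let $\xi\in K_{n,X}(x)$. It is killed by a power of the maximal ideal of $W_n\cO_{X,x}$. For $a=\sum_jV^j[a_j]\in W_n(\fm_x)$ and $e\ge n-1$ we have
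$$F^e(a)=\sum_{j=0}^{n-1}p^j[a_j]^{p^{e-j}}.$$
So for large $e$ we get $a\,C'^e\xi=C'^e(F^e(a)\xi)=0$ for all such $a$. Thus $C'^e\xi$ lies in the image of $\iota_x$.

\emph{Step 2: $\Tr_w$ is a nil-isomorphism.}
Choose an affine model $Y$ of $L$ with an \'etale morphism $t\colon Y\to\bT_q$, and lift it to an \'etale morphism $\tilde t\colon\tilde Y\to\tilde\bT_q$. By the lifting property of $\tilde t$ there are unique morphisms
\begin{align*}
\phi&\colon\tilde Y\to\tilde Y\text{ over $\sigma$, restricting to $F$ on $Y$, with }\phi^*\tilde t_j=\tilde t_j^{\,p},\\
s&\colon W_nY\to\tilde Y\text{ over $\Lambda$, restricting to the identity on $Y$, with }s^*\tilde t_j=[t_j].
\end{align*}
Both are finite universal homeomorphisms. We claim that
$$sw=\phi^{n-1},\qquad ws=F^{n-1}.$$
The first identity holds because both sides lie over $\sigma^{n-1}$, agree on $Y$, and pull $\tilde t_j$ back to $\tilde t_j^{\,p^{n-1}}$. For the second, note that $s^*\tilde a\equiv[a]$ modulo the image of $V$. Hence $(s^*\tilde a)^{p^r}\equiv[a]^{p^r}$ modulo the image of $V^{r+1}$. Since $p^j$ kills the image of $V^{n-j}$, we get
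$$s^*w^*(a_0,\dots,a_{n-1})=\sum_jp^j[a_j]^{p^{n-1-j}}=F^{n-1}(a_0,\dots,a_{n-1}).$$

Put $M=\Omega^q_{\tilde L/\Lambda}$, with the operator $\tilde C=\Tr_\phi$. Taking traces gives
\begin{equation}\label{nil}
\Tr_w\tilde C=C'\Tr_w,\qquad\Tr_s\Tr_w=\tilde C^{\,n-1},\qquad\Tr_w\Tr_s=C'^{\,n-1}.
\end{equation}
So $\Tr_w\colon M\to K_n(L)$ is a nil-isomorphism.

\emph{Step 3: reduction modulo $p$.}
By (D3) and Lemma \ref{torus}(1), for $b\in\tilde L$ we have
$$\tilde C\bigl(\phi^*(b)\,\tilde t^{\,m}\dlog\tilde t\,\bigr)=b\,\tilde t^{\,m/p}\dlog\tilde t.$$
Thus $\tilde C$ reduces modulo $p$ to the operator $C$ of (M2). The module $M$ is flat over $\Z/p^n$. So for $0\le j<n$, division by $p^j$ identifies $(p^jM/p^{j+1}M,\tilde C)$ with $(\Omega^q_L,C)$.

\emph{Proof of (1).}
Put $N=M^{\tilde C=1}$. By Steps 1 and 2 and Lemma \ref{nillemma}, both maps
$$N\xra{\Tr_w}K_n(L)^{C'=1}\xra{\iota_x}K_{n,X}(x)^{C'=1}$$
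are bijective. By \eqref{nil}, the inverse of the first is $\Tr_s$. So we must show that $\ell=\Tr_s\circ\,\zeta_L$ induces a bijection $G/p^n\to N$, where $G=K^M_q(L)$. By \eqref{formula}, \eqref{nil} and Step 3,
$$\ell\{f\}=c_q\,\tilde C^{\,n-1}(\dlog\tilde f)\equiv c_q\dlog f\pmod p.$$
Put $N_j=N\cap p^jM$. For $0\le j<n$ consider
$$G/p\xra{\ p^j\ }p^jG/p^{j+1}G\xra{\ \ell\ }N_j/N_{j+1}\xra{\ p^{-j}\ }(\Omega^q_L)^{C=1}.$$
The first map is surjective and the last is injective. The composite is $c_q\dlog$, which is bijective by (M2). Hence the middle map is bijective for every $j$. Since $N_n=0$, this proves (1).

\emph{Proof of (2).}
By Steps 1 and 2 and Lemma \ref{nillemma}, it suffices to show that $\tilde C-1$ is surjective on $M\otimes_\Lambda\bar\Lambda$. By Step 3, it suffices to show that $C-1$ is surjective on $\Omega^q_L\otimes_k\bar k$. Now $\Omega^q_L$ is the filtered union of the $C$-stable subgroups $A\cdot\dlog t$, where $\Spec A$ runs over the nonempty affine open subsets of $Y$. Lemma \ref{anderson} applies to each of them.
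\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a separated scheme of finite type over a perfect field $k$ of characteristic $p>0$. Let $\tau=\et$, or let $\tau=\Zar$ and $k=\bar k$. Then
$$0\to\tilde\nu_{n,X,\tau}\xra{\ \bar\zeta\ }K_{n,X,\tau}\xra{C'-1}K_{n,X,\tau}\to0$$
is an exact sequence of complexes of sheaves. In particular $\bar\zeta_{log,\tau}$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $U$ be affine and \'etale over $X$. Summing Proposition \ref{point}(1) over the points of $U$ gives an exact sequence
$$0\to C^M(U)/p^n\to\Gamma(U,K_{n,U})\xra{C'-1}\Gamma(U,K_{n,U}).$$
If $k=\bar k$, the last map is surjective by Proposition \ref{point}(2). In general, for a finite extension $k'/k$, the sections over the \'etale cover $U_{k'}\to U$ are $\Gamma(U,K_{n,U})\otimes_\Lambda W_nk'$, by (D3). On them $C'$ is the $\sigma^{-1}$-linear extension of the operator on $U$. Since $\bar\Lambda$ is the union of the rings $W_nk'$, Proposition \ref{point}(2) shows that every section over $U$ lies in the image of $C'-1$ over some $U_{k'}$.

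This proves exactness. The kernel of a surjective chain map is quasi-isomorphic to its shifted cone by the inclusion $\xi\mapsto(\xi,0)$, which gives the last assertion.
\end{proof}

Composing with Zhong's quasi-isomorphism from Section \ref{sec:milnor}, we obtain the statement for the cycle complex.

\begin{theorem}\label{main2}
Under the assumptions of Theorem \ref{main}, the chain map
$$\bar\zeta_{log,\tau}\circ\bar\psi_\tau\colon\Z^c_{X,\tau}/p^n\to K_{n,X,log,\tau}$$
is a quasi-isomorphism. \qed
\end{theorem}

\begin{remark}
We compare $\bar\zeta$ with Ren's map; this is not needed above. At a point $x\in X_{(q)}$ with residue field $L$, Ren's map is $(-1)^q\iota_x\circ\dlog$, where $W_n\Omega^q_L$ is identified with $K_n(L)$ by Ekedahl's isomorphism. By its construction, recalled in \cite[\S1.3.3]{Ren}, that isomorphism sends $\dlog[f_1]\cdots\dlog[f_q]$ to
$$\Tr_{Fw}(\dlog\tilde f)=c_q^{-1}C'\zeta_L\{f\}=c_q^{-1}\zeta_L\{f\}.$$
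So in each degree the two maps differ by a unit of $\Z/p^n$, and the sequence of Theorem \ref{main} is exact for either of them.
\end{remark}

\appendix
\section{Semilinear algebra}\label{app}

Consider $\Lambda$-modules equipped with a $\sigma^{-1}$-linear operator $C$. Let $h$ be a map between two such modules that commutes with $C$ and is semilinear for some power of $\sigma$. We call $h$ a \emph{nil-isomorphism} if every element of its kernel and of its cokernel is killed by a power of $C$.

\begin{lemma}\label{nillemma}
A nil-isomorphism induces bijections on the kernels and on the cokernels of $C-1$. The same holds after applying $-\otimes_\Lambda\bar\Lambda$.
\end{lemma}

\begin{proof}
On the kernel and the cokernel of $h$, the map $1-C$ has the inverse $\sum_{e\ge0}C^e$. Now factor $h$ through its image and apply the snake lemma twice. Since $\bar\Lambda$ is flat over $\Lambda$, the semilinear extension of $h$ is again a nil-isomorphism.
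\end{proof}

\begin{lemma}\label{anderson}
Let $A$ be a finitely generated $k$-algebra, and let $C\colon A\to A$ be an additive map with $C(a^pb)=aC(b)$. Then $C-1$ is surjective on $A\otimes_k\bar k$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ generate $A$, and let $A_e$ be the $k$-span of the monomials in the $x_j$ of degree at most $e$. Choose $c$ such that $C(x^m)\in A_c$ for all $m\in\{0,\dots,p-1\}^r$. The identity $C(x^{pm'+m})=x^{m'}C(x^m)$ gives
$$C(A_e)\subset A_{\lfloor e/p\rfloor+c}\subset A_e\qquad\text{for }e\ge2c.$$
So it suffices to treat the finite-dimensional spaces $E=A_e\otimes_k\bar k$ with $e\ge2c$.

Put $E'=\bigcap_jC^jE$. The operator $C$ is nilpotent on $E/E'$, so $C-1$ is bijective there. On $E'$ the operator $C$ is bijective, its inverse is $p$-linear, and $C-1=C(1-C^{-1})$. The map $1-C^{-1}$ is an endomorphism of the vector group $E'$ whose differential is the identity. Its image is therefore an open subgroup of a connected group, hence all of $E'$. (This is Lang's argument.)
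\end{proof}

\end{document}
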